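\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{The natural framing of torus knots\\ from an action on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greene and Wiest determined the framing function, and hence the natural
framing, of every torus knot. We give a short proof of their theorem. The
knot group is made to act on the real line, using a translation and one
piecewise linear map, and the sharp lower bound is read off from the distance
that the longitude moves a single point.
\end{abstract}

Let $K$ be a knot in $S^3$. A \emph{compressing disk} of $K$ is a map $f$
from the disk $D$ to $S^3$ which parametrises $K$ on $\partial D$, and whose
interior meets $K$ transversely in finitely many points, the \emph{holes}.
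Each hole has a sign, and the sum of the signs is the \emph{framing} of $f$.
Write $n_K(k)$ for the least number of holes in a compressing disk of framing
$k$. Greene and Wiest \cite{GW} introduced this \emph{framing function},
together with the \emph{natural framing}
\[
\nu(K)=\lim_{k\to\infty}\frac{n_K(-k)-n_K(k)}2 .
\]
Their main calculation \cite[Theorems 4.2 and 4.3]{GW} is that the
left-handed torus knot $K=T(p,q)$ has
\[
n_K(k)=(p-1)(q-1)+\bigl|k+(p-1)(q-1)\bigr|\qquad\text{for all }k\in\Z .
\]
The purpose of this note is to reprove this formula more simply.

The difficulty is to show that no compressing disk has fewer than
$(p-1)(q-1)$ negative holes. In \cite{GW} this is done by sending the knot
group, by a map which is not a homomorphism, to a free product of cyclic
groups, and following a combination of three statistics of normal forms
through every possible cancellation. The resulting bound is one too small,
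and a further argument excludes equality. We know of no other proof for
general $p$ and $q$. (A separate proof for $q=2$ is mentioned in \cite{GW}.
Ito's inequality $n_K(0)\geqslant 2g(K)$ \cite{Ito}, where $g$ is the genus,
holds for all knots, but gives half the true value for torus knots.) The
argument below needs no normal forms and no analysis of cancellation, and it
reaches the sharp bound in one step. The only result quoted is the textbook
description of a torus knot group with its meridian and longitude.

In section 1 we translate compressing disks into group theory, and explain
how an action on $\R$ forces negative holes. In section 2 we construct such
an action for $T(p,q)$, find disks which attain the bound, and deduce the
formula. The origins of the ideas are given in remarks after the proofs.

\section{Definitions and two general lemmas}

Orient $K$, and orient $D$ so that $f|_{\partial D}$ preserves orientation.
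Let $V$ be a closed tubular neighbourhood of $K$, and let
$G=\pi_1(S^3\setminus K)$, with basepoint on $\partial V$. Let $\mu\in G$ be
the meridian which has linking number $+1$ with $K$. Let $l_k\in G$ be the
longitude which runs in the direction of $K$ and has linking number $k$ with
it, so that $l_k=l_0\mu^k$. A hole is \emph{positive} or \emph{negative}
according as $f$ takes a small positively oriented circle around it to the
free homotopy class of $\mu$ or of $\mu^{-1}$. The signs do not depend on the
orientation chosen for $K$.

The first lemma is \cite[Lemma 4.1]{GW}; we include a proof.

\begin{lemma}\label{dict}
Let $\sigma_+,\sigma_-\geqslant0$ and $k=\sigma_+-\sigma_-$. Then $K$ has a
compressing disk with $\sigma_+$ positive and $\sigma_-$ negative holes if
and only if $l_k$ is a product, in some order, of $\sigma_+$ conjugates of
$\mu$ and $\sigma_-$ conjugates of $\mu^{-1}$.
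\end{lemma}

\begin{proof}
Let $P$ be a disk with $\sigma_++\sigma_-$ open subdisks removed. The group
$\pi_1(P)$ is free on loops around these subdisks, which we choose so that
their product is the outer boundary.

Given a compressing disk, delete a thin collar of $\partial D$ and a small
disk around each hole. This leaves a map $P\to S^3\setminus K$. The outer
boundary goes to a loop in $V\setminus K$ which is homotopic to $K$ in $V$,
and so represents a conjugate of some $l_j$. Hence $l_j$ is a product of the
stated kind, and taking linking numbers with $K$ gives $j=k$.

Conversely, given such a product, map $P$ to $S^3\setminus\operatorname{int}V$
so that the free generators go to its factors. After a homotopy, the inner
boundary circles go to meridians on $\partial V$, and the outer one goes to a
longitude on $\partial V$. Fill in the former with meridian disks of $V$, and
join the latter to $K$ by an annulus in $V$.
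\end{proof}

Throughout, $Z\colon\R\to\R$ denotes the translation $Z(t)=t+1$.

\begin{lemma}\label{bound}
Suppose that $G$ acts on $\R$ by increasing homeomorphisms which commute with
$Z$, and that
\[
\mu(t)\leqslant t\ \text{ for all }t,\qquad \mu(0)=0,\qquad l_0(0)=m>0 .
\]
Then every compressing disk of $K$ has strictly more than $m$ negative holes.
\end{lemma}

\begin{proof}
Let $x=g\mu g^{-1}$ be any conjugate of $\mu$. We claim that
\begin{equation}\label{steps}
x(t)\leqslant t\quad\text{and}\quad x^{-1}(t)<t+1\qquad\text{for all }t\in\R .
\end{equation}
The first inequality holds because $g$ is increasing. For the second, note
that $x$ fixes each point of $g(0)+\Z$. So it fixes some $c\in(t,t+1]$, and
$x^{-1}(t)<x^{-1}(c)=c\leqslant t+1$.

Now take a compressing disk of framing $k$, write $l_k$ as in Lemma
\ref{dict}, and apply the factors one after another to the point $0$. The
point ends up at $l_k(0)=l_0\mu^k(0)=m>0$. By \eqref{steps}, only the
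$\sigma_-$ conjugates of $\mu^{-1}$ can move it to the right, and each of
them does so by less than $1$. Therefore $\sigma_->m$.
\end{proof}

\noindent\textbf{Remark}\quad This is an estimate of Milnor--Wood type;
compare \cite{EHN}. The observation that moving all points in one direction
is a property inherited by products of conjugates is familiar from work on
positive braids and Dehn twists \cite{Or,SW,Sm}. The `angle' used in
\cite{GW}, which records the turning of a path in a planar tree, can be seen
as a combinatorial forerunner of the displacement measured here.

\section{The framing function of torus knots}

Let $p,q\geqslant2$ be coprime, let $K=T(p,q)$ be the left-handed torus knot,
and put
\[
N=(p-1)(q-1)\geqslant2 .
\]
Choose integers $r,s$ with $qr+ps=1$. Van Kampen's theorem, applied to the
two sides of the torus which carries $K$, gives
\[
G=\langle a,b\mid a^p=b^q\rangle ;
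\]
here $a^rb^s$ is a meridian, and the central element $z=a^p=b^q$ is
represented by a parallel copy of $K$ on that torus \cite[Chapter 3]{BZ}.
Orient $K$ so that $a^rb^s$ is the positive meridian. Then $a$, $b$ and $z$
have linking numbers $q$, $p$ and $pq$ with $K$. Since $K$ is left-handed,
the parallel copy has linking number $-pq$ when it is traversed in the
direction of $K$. Thus $l_{-pq}=z^{-1}$, and we have
\begin{equation}\label{periph}
\mu=a^rb^s,\qquad l_k=z^{-1}\mu^{k+pq}.
\end{equation}

We begin with the lower bound.

\begin{lemma}\label{lower}
Every compressing disk of $T(p,q)$ has at least $N$ negative holes.
\end{lemma}

\begin{proof}
Let $A(t)=t+\frac1p$. Choose points
\[
0=t_0<t_1<\dots<t_q=1\qquad\text{with}\qquad t_1=1-\tfrac1p ,
\]
and extend the sequence in both directions by $t_{i+q}=t_i+1$. Let $B$ be the
increasing homeomorphism of $\R$ which maps each interval $[t_i,t_{i+1}]$
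affinely onto the next. Then
\[
A^p=B^q=Z ,
\]
and in particular $A$ and $B$ commute with $Z$. The function $B(t)-t$
interpolates linearly between the values $t_{i+1}-t_i$. The largest of these
is $t_1-t_0=1-\frac1p$, because $p\geqslant2$. Hence the map $M=ABZ^{-1}$,
which is given by $M(t)=B(t)-(1-\frac1p)$, satisfies
\[
M(t)\leqslant t\ \text{ for all }t,\qquad M(0)=0 .
\]

Let $a$ act as $A^qZ^{1-q}$, and let $b$ act as $B^pZ^{1-p}$. Then $a^p$ and
$b^q$ both act as $Z^{p+q-pq}=Z^{1-N}$, so we have an action of $G$. As
$qr+ps=1$, the meridian $a^rb^s$ acts as
\[
A^{qr}B^{ps}Z^{r+s-1}=A^{1-ps}B^{1-qr}Z^{r+s-1}=ABZ^{-1}=M .
\]
By \eqref{periph} we get $l_0(0)=Z^{N-1}M^{pq}(0)=N-1>0$. Now Lemma
\ref{bound} says that there are more than $N-1$ negative holes.
\end{proof}

Next we show that this bound is attained.

\begin{lemma}\label{upper}
There is a product $w$ of $N$ conjugates of $\mu$ such that
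$l_k=w^{-1}\mu^{k+N}$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Put $g_j=a^{jr}b^{js}$, so that $g_0=1$ and $g_{pq}=z^{qr+ps}=z$. We have
\[
g_{j+1}=a^{jr}\mu\,b^{js}=g_j\cdot b^{-js}\mu\,b^{js}.
\]
If $p$ divides $j$ then $a^{jr}$ is central, so $g_{j+1}=\mu g_j$. If $q$
divides $j$ then $b^{js}$ is central, so $g_{j+1}=g_j\mu$. These two cases
account for $p+q-1$ of the indices $0\leqslant j<pq$. Therefore $z$ is a
product, in some order, of $p+q-1$ copies of $\mu$ itself and
$pq-(p+q-1)=N$ further conjugates of $\mu$. Moving the copies of $\mu$ to the
front only conjugates the other factors. So $z=\mu^{p+q-1}w$ with $w$ a
product of $N$ conjugates of $\mu$. Substitute this in \eqref{periph}.
\end{proof}

\begin{theorem}[Greene--Wiest]
The left-handed torus knot $K=T(p,q)$ satisfies
\[
n_K(k)=(p-1)(q-1)+\bigl|k+(p-1)(q-1)\bigr|\qquad\text{for all }k\in\Z .
\]
In particular, $\nu(K)=-(p-1)(q-1)$.
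\end{theorem}

\begin{proof}
Lemmas \ref{upper} and \ref{dict} provide a compressing disk of framing $k$
with $N+|k+N|$ holes. On the other hand, suppose that a compressing disk of
framing $k$ has $\sigma_+$ positive and $\sigma_-$ negative holes. Then
$\sigma_--N\geqslant0$ by Lemma \ref{lower}, so
\[
\sigma_++\sigma_-=N+\sigma_++(\sigma_--N)
\geqslant N+\bigl|\sigma_+-(\sigma_--N)\bigr|=N+|k+N| .
\]
This proves the formula. For $k\geqslant N$ it gives $n_K(-k)=k$ and
$n_K(k)=k+2N$, whence $\nu(K)=-N$.
\end{proof}

A reflection of $S^3$ reverses the sign of every hole, so the right-handed
torus knot has framing function $N+|k-N|$ and natural framing $N$.

\medskip
\noindent\textbf{Remarks}\quad (1)\quad The action in Lemma \ref{lower} is
modelled on a classical one: the torus knot group is represented in the
universal cover of $PSL_2(\R)$ by lifting the $(p,q,\infty)$ triangle group
(see for instance \cite{Ts}). Controlling a product of two maps by the way in
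which their periodic orbits interleave is a technique from the study of
rotation numbers \cite{JN,CW}. What is new here, as far as we know, is the use
of such an action to count holes.

\smallskip
(2)\quad The last step of Lemma \ref{upper}, extracting the copies of $\mu$
from a product of its conjugates, is taken from \cite{GW}, where it is applied
to a word read from a knot diagram. A version for arbitrary positive diagrams
appears in \cite[Section 3]{CLS}. The elements $g_j$ let us do without the
diagram.

\begin{thebibliography}{99}

\bibitem{BZ} G Burde, H Zieschang, \emph{Knots}, de Gruyter Studies in
Mathematics 5, de Gruyter, Berlin (1985)

\bibitem{CW} D Calegari, A Walker, \emph{Ziggurats and rotation numbers},
J. Mod. Dyn. 5 (2011) 711--746

\bibitem{CLS} A Clay, J Lu, T Staruch, \emph{A combinatorial approach to
obstructing left-orderability of Dehn fillings}, arXiv:2607.15603

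\bibitem{EHN} D Eisenbud, U Hirsch, W Neumann, \emph{Transverse foliations of
Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv.
56 (1981) 638--660

\bibitem{GW} M\,T Greene, B Wiest, \emph{A natural framing of knots},
Geom. Topol. 2 (1998) 31--64

\bibitem{Ito} T Ito, \emph{Framing functions and strengthened version of
Dehn's lemma}, arXiv:1307.5115

\bibitem{JN} M Jankins, W Neumann, \emph{Rotation numbers of products of
circle homeomorphisms}, Math. Ann. 271 (1985) 381--400

\bibitem{Or} S\,Yu Orevkov, \emph{Strong positivity in the right-invariant
order on a braid group and quasipositivity}, Math. Notes 68 (2000)

\bibitem{SW} H Short, B Wiest, \emph{Orderings of mapping class groups after
Thurston}, Enseign. Math. 46 (2000) 279--312

\bibitem{Sm} I Smith, \emph{Geometric monodromy and the hyperbolic disc},
Q. J. Math. 52 (2001) 217--228

\bibitem{Ts} V\,V Tsanov, \emph{Triangle groups, automorphic forms, and torus
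knots}, arXiv:1011.0461

\end{thebibliography}

\end{document}
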